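# The skein polynomial of closed affine braids and closed 4-braids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $z$-degree of the skein polynomial is known to give the genus of a closed 3-braid. We extend this to any number of strands, for band surfaces whose bands join cyclically adjacent discs. Such a surface has maximal Euler characteristic exactly when the polynomial has the largest degree the surface permits, and the leading coefficient is then given by a closed formula. For 4-braid links we prove $\max\deg_zP\le 4-2\chi$, which is optimal for an even number of components. We also construct 4-braid knots whose degree is at most $\frac45$ of twice the genus.

## 1. Introduction and results

A closed braid gives two kinds of information about a link. Through the Hecke algebra it determines the skein (HOMFLY) polynomial $P$ [Jo], and when written as a product of bands it provides a Seifert surface [Be, Ru]. This paper concerns the extent to which the first determines the genus of the second.

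Our convention is $v^{-1}P(L_+)-vP(L_-)=zP(L_0)$, with $P=1$ on the unknot. We write $[P]_{z^k}$ for the coefficient of $z^k$. Let $\chi(L)$ be the largest Euler characteristic of a Seifert surface of $L$, possibly disconnected but without closed components. A surface realizing it is called *maximal*.

The band generators of $B_n$ [BKL] are
$$a_{ij}=(\sigma_{j-1}\cdots\sigma_{i+1})\,\sigma_i\,(\sigma_{j-1}\cdots\sigma_{i+1})^{-1}\qquad(1\le i<j\le n).$$
A word $\beta$ of length $\ell$ in the $a_{ij}^{\pm1}$ gives a Seifert surface $S(\beta)$ of the closure $\hat\beta$. It consists of $n$ discs and $\ell$ bands, so $\chi(S(\beta))=n-\ell$.

**Theorem 1** (Bennequin [Be]). *Every 3-braid link bounds a maximal surface $S(\beta)$ with $\beta\in B_3$.*

From this and Xu's normal form [Xu], Stoimenow deduced the following.

**Theorem 2** (Stoimenow [S1]). *Every 3-braid link $L$ satisfies*
$$\max\deg_zP(L)=1-\chi(L).\tag{1}$$

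Later work on 3-braids treated the Alexander polynomial and fiberedness [S2, Ni], and Emmes [Em] showed that their Jones polynomial determines $P$. Equality (1) also holds for homogeneous links [Cr]. In general, each side of (1) can exceed the other [Mo1, S3].

Let $n\ge3$, and put $\delta=\sigma_{n-1}\cdots\sigma_1$ and $\sigma_n=a_{1n}=\delta\sigma_1\delta^{-1}$. With indices read modulo $n$, we have $\delta\sigma_i\delta^{-1}=\sigma_{i-1}$. A word in $\sigma_1^{\pm1},\dots,\sigma_n^{\pm1}$ will be called *affine*. Every Artin word is affine, and so is every band word in $B_3$.

To an affine word we attach a graph $G(\beta)$ in the torus $T=S^1\times\mathbb R/n\mathbb Z$, whose first coordinate we call time. Start with the circles $C_i=S^1\times\{i\}$. For the letters $\sigma_i^{\pm1}$, in their order, draw *rungs* from $C_i$ to $C_{i+1}$. Then cut $C_{i+1}$ open just after each rung $\sigma_i$ and just before each rung $\sigma_i^{-1}$. The resulting graph has Euler characteristic $0$. The *winding number* of a cycle is its degree in the time direction.

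**Theorem 3.** *Let $\beta$ be an affine word of length $\ell$ on $n$ strands, and let $L=\hat\beta$.*

(a) *We have $\max\deg_zP(L)\le \ell-n+1$.*

(b) *The following are equivalent:*

1. *$S(\beta)$ is maximal;*
2. *$\max\deg_zP(L)=\ell-n+1$;*
3. *every component of $G(\beta)$ contains a cycle of non-zero winding number.*

(c) *If these hold, each of the $m$ components of $G(\beta)$ contains exactly one cycle, and these cycles have a common winding number $\pm p$, with $p>0$. For some integer $k$,*
$$[P(L)]_{z^{1-\chi(L)}}=\pm v^k\,\frac{(1-v^{2p})^m}{1-v^2}.\tag{2}$$
*The link $L$ is fibered if and only if $m=p=1$.*

Part (a) strengthens Morton's inequality [Mo1] for braid diagrams, since the $2n-3$ crossings of $\sigma_n$ are counted only once.

**Corollary 1.** *Equality (1) holds for every link that bounds a maximal surface $S(\beta)$ with $\beta$ affine, on any number of strands.*

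By theorem 1, the case $n=3$ is theorem 2. Our proof uses no normal form.

One would like to drop the word "affine", at least on four strands. Here theorem 1 is no longer available [HS], and [S1, remark 1] records a 4-braid knot with $\max\deg_zP>2g$. Nevertheless, one half of (1) survives for all 4-braids with a different slope.

**Theorem 4.** *Every 4-braid link $L$ other than the 4-component unlink satisfies*
$$\max\deg_zP(L)\le 4-2\chi(L).$$
*For an even number of components this means $\max\deg_zP\le3-2\chi$, and equality occurs for every even $\chi\le0$. For knots it means $\max\deg_zP\le4g+2$, and the value $4g$ occurs for every even $g\ge2$.*

For comparison, Ito's crossing number estimate [It] and Morton's inequality give the bound $9-3\chi$ for braid index 4.

Whether the other half of (1) can fail for 4-braids was left open in [S1, remark 1]. It fails by a linear amount, as soon as one further band is allowed.

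**Theorem 5.** *For every $k\ge1$ there is a knot $K_k$ with*
$$2g(K_k)=10k\qquad\text{and}\qquad\max\deg_zP(K_k)\le8k,$$
*which bounds a maximal surface $S(\beta)$ for a word $\beta\in B_4$ in $\sigma_1,\dots,\sigma_4$, $a_{13}$ and their inverses.*

Thus on four strands no band generator can be added to the alphabet of theorem 3. (The two missing ones are conjugate by $\delta$.)

## 2. The proof of theorem 3

We begin with the upper bound. Put $z=q-q^{-1}$. By $\deg$ we mean the degree at $q=\infty$, and the degree of a matrix is the largest degree of its entries. Then $\deg P=\max\deg_zP$, and the leading coefficients agree.

Let $\rho_\lambda$, for $\lambda$ a partition of $n$, be the irreducible representations of the Hecke algebra, with relation $\sigma_i-\sigma_i^{-1}=z$. Let $e$ be the exponent sum of $\beta$. The Jones–Ocneanu formula [Jo] reads
$$P(\hat\beta)=v^{e}\sum_\lambda W_\lambda\operatorname{tr}\rho_\lambda(\beta),\qquad W_\lambda=\frac z{v^{-1}-v}\prod_{(i,j)\in\lambda}\frac{v^{-1}q^{j-i}-vq^{i-j}}{q^{h_{ij}}-q^{-h_{ij}}},\tag{3}$$
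where $h_{ij}$ are the hook lengths. Since $\sum h_{ij}=\sum(i+j-1)$, we have
$$\deg W_\lambda=1-\sum_{(i,j)\in\lambda}\bigl(2\min(i,j)-1\bigr).$$
For a hook $\lambda=(n-k,1^k)$ this is $1-n$, and the leading coefficient of $W_\lambda$ is $v^{1-n}(-v^2)^k$. For all other $\lambda$ it is at most $-1-n$. Part (a) therefore follows from the next lemma.

**Lemma 1.** *If $\beta$ is an affine word of length $\ell$, then $\deg\operatorname{tr}\rho_\lambda(\beta)\le\ell$ for all $\lambda$.*

**Proof.** Any two of $\sigma_1,\dots,\sigma_n$ are taken to Artin generators by conjugation with a power of $\delta$. So they satisfy the relations of the Hecke algebra of the affine symmetric group $\widetilde W$. Let $T_u$, $u\in\widetilde W$, be the images of its standard basis, and let $|u|$ be the Coxeter length.

If $|us_i|>|u|$, then $T_u\sigma_i^{\pm1}$ is $T_{us_i}$ or $T_{us_i}-zT_u$. Otherwise it is $T_{us_i}$ or $T_{us_i}+zT_u$. By induction,
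$$\beta=\sum_u f_u(z)\,T_u\qquad\text{with}\quad\deg f_u+|u|\le\ell.\tag{4}$$

Next consider a translation $t_\mu$, where $\mu\in\mathbb Z^n$, $\mu_1\le\dots\le\mu_n$ and $\sum\mu_i=0$. Its length is $\sum_{i<j}(\mu_j-\mu_i)=2\sum i\mu_i$. In Bernstein's presentation [Lu] we have $T_{t_\mu}=\prod Y_i^{\mu_i}$. Here $Y_n=\pi\sigma_1\cdots\sigma_{n-1}$ and $Y_i=\sigma_i^{-1}Y_{i+1}\sigma_i^{-1}$, and $\pi$ is the length zero element with $\pi\sigma_i\pi^{-1}=\sigma_{i-1}$.

We may send $\pi$ to $\delta$. Then $Y_i$ becomes the Jucys–Murphy braid $\sigma_{i-1}\cdots\sigma_1\sigma_1\cdots\sigma_{i-1}$. In Young's seminormal basis it is diagonal with entries $q^{2c_i}$, where $c_i$ is the content of the box numbered $i$ in a standard tableau.

Let $c'_1\le\dots\le c'_n$ be the contents in increasing order. Consecutive ones differ by at most $1$, so $c'_i-i$ is non-increasing. The rearrangement inequality and Chebyshev's sum inequality give
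$$\sum\mu_ic_i\le\sum\mu_ic'_i\le\sum i\mu_i .$$
Hence $\deg\rho_\lambda(T_{t_\mu})\le|t_\mu|$.

Every $u\in\widetilde W$ has the form $u_1t_\mu u_2$ with $\mu$ as above and $u_1,u_2\in S_n$. Multiplying $u$ by a simple reflection multiplies $T_u$ by some $\sigma_i^{\pm1}$. So $\deg\rho_\lambda(T_u)\le|u|+C$, with $C$ depending only on $n$. By (4), $\deg\rho_\lambda(\beta)\le\ell+C$.

Apply this to the powers $\beta^r$. Every eigenvalue of $\rho_\lambda(\beta)$, in an algebraic closure of $\mathbb Q((q^{-1}))$, has degree at most $\ell+C/r$ for all $r$. So it has degree at most $\ell$, and so does the trace. $\square$

Only hooks can therefore contribute to $z^{\ell-n+1}$. They are governed by the Burau representation, which we recall in a cyclically symmetric form.

Put $t=q^{-2}$ and read words from left to right. For every $i$ modulo $n$, let $\sigma_i$ act on $(x_1,\dots,x_n)$ by changing the pair $(x_i,x_{i+1})=(a,b)$ to
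$$(a',b')=\bigl((1-t)a+b,\ ta\bigr).\tag{5}$$
This assigns a matrix $\widetilde\psi(\beta)$ to each affine word. It preserves $\sum x_i$. Let $\psi$ be its restriction to the subspace $\sum x_i=0$.

For $i<n$, this restriction is the reduced Burau representation. The word $\delta$ sends each basis vector $e_j$ to $(1-t)e_1+te_{j+1}$, so
$$\psi(\delta)=t\cdot(\text{cyclic shift}).\tag{6}$$
Hence (5) also gives the correct reduced Burau matrix of $\sigma_n=\delta\sigma_1\delta^{-1}$. By [Jo],
$$\rho_{(n-k,1^k)}(\beta)\cong q^{e}\Lambda^k\psi(\beta).\tag{7}$$

**Lemma 2.** *If condition 3 of theorem 3(b) fails, then $[P(\hat\beta)]_{z^{\ell-n+1}}=0$. If it holds, then the cycles of $G(\beta)$ are as described in (c), and this coefficient is the right-hand side of (2).*

**Proof.** Let $\ell_-$ be the number of negative letters, so that $q^{e-\ell}=t^{\ell_-}$. Put $x=v^2$. From (3), (7) and lemma 1 we obtain
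$$[P(\hat\beta)]_{z^{\ell-n+1}}=\frac{v^{e-n+1}}{1-x}\Bigl(t^{\ell_-}\det\bigl(1-x\widetilde\psi(\beta)\bigr)\Bigr)\Big|_{t=0}.\tag{8}$$

Mark each circle $C_i$ at time $0$. The marks and the ends of the rungs divide the circles into $2\ell+n$ arcs. We take one unknown for each arc. At a rung, let $a,b$ be the incoming unknowns on $C_i,C_{i+1}$, and $a',b'$ the outgoing ones. Impose the equations
$$\begin{aligned}
&a'+b'-a-b=0,\quad b'-ta=0&&\text{at a rung }\sigma_i,\\
&a'+b'-a-b=0,\quad b-ta'=0&&\text{at a rung }\sigma_i^{-1},\\
&(\text{outgoing})-x\,(\text{incoming})=0&&\text{at a mark.}
\end{aligned}$$
The first two lines express (5) and its inverse. With respect to $a',b'$ they have determinants $\pm1$ and $\pm t$, respectively. Eliminating the unknowns in time order shows that the whole system has determinant $\pm t^{\ell_-}\det(1-x\widetilde\psi(\beta))$.

Now set $t=0$. After a row operation, the equations at a positive rung become $a'-a-b=0$ and $b'=0$. At a negative rung they become $a'+b'-a=0$ and $b=0$. Up to signs of rows, we obtain the incidence matrix of $G(\beta)$, with the rungs contracted and with a weight $x$ at each mark.

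This matrix has one block for each component. A tree component gives a non-square block, and then the determinant vanishes. If there is no tree component, then $\chi(G(\beta))=0$ forces every component to contain exactly one cycle. Expanding along the rows of the leaves reduces each block to that of its cycle.

Suppose the cycle passes marks $p_+$ times forwards and $p_-$ times backwards. Its determinant has two terms, of degrees $p_+$ and $p_-$ in $x$, and it vanishes at $x=1$. So it equals $\pm(x^{p_+}-x^{p_-})$, and $p_+-p_-$ is the winding number.

Finally, disjoint essential simple closed curves on a torus are parallel. So if no winding number vanishes, they all agree up to sign. The lemma follows from (8). $\square$

It remains to relate the graph to the surface. We use the following results of Gabai [Ga1, lemma 3.12; Ga2]. A connected Seifert surface is maximal if and only if its complementary sutured manifold is taut. It is a fiber if and only if that manifold is a product. Both properties are preserved, in both directions, by decomposition along *product discs*, that is, discs meeting the sutures twice.

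**Lemma 3.** *Conditions 1 and 3 of theorem 3(b) are equivalent. When they hold, $S(\beta)$ is a fiber surface if and only if $m=p=1$.*

**Proof.** Write $S^3=U\cup_TV$, where $U$ is a solid torus around the braid axis and each $C_i$ bounds a meridian disc $D_i$ of $U$. The winding number of a cycle in $T$ is its class in $H_1(V)=\mathbb Z$. The surface $S=S(\beta)$ consists of the $D_i$ and of half-twisted bands along the rungs.

One edge of each band lies on the side of $V$. The other, the *inner edge*, lies on the side of $U$. In $\sigma_i$, the strand passing from $C_{i+1}$ to $C_i$ lies on the side of $V$. This agrees with our definition of $\sigma_n$: in $\delta$ one strand crosses all others on the side of $V$, and pushing it across $V$ turns $\delta$ into a rotation of the circles by one step.

For either sign of a letter, the inner edge reaches $C_{i+1}$ on that side of the rung where we cut $C_{i+1}$. Let $R_+$ be the side of $S$ which on $D_i$ faces $D_{i+1}$, and let $R_-$ be the other side.

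*Case 1: all $n$ generators occur in $\beta$.* Take the rectangle in $T$ between two successive rungs from $C_i$ to $C_{i+1}$ (possibly the same rung), and push it slightly into $U$. Its boundary runs along $D_i$ in $R_+$, along $D_{i+1}$ in $R_-$, and along the two bands. On each band it crosses the suture once, at the inner edge. So it is a product disc.

Decompose along all these discs. We obtain $n$ balls, one between each pair of consecutive discs $D_i$, and a solid torus $V'$ which is a slight enlargement of $V$.

The new $R_-$ is $S$ cut along arcs. Each arc runs in some $D_{i+1}$ parallel to $C_{i+1}$, and continues at both ends over a band to its inner edge. These arcs cut off the central part of each $D_{i+1}$, together with one finger to the inner edge of each band coming from $D_i$. This piece is a disc and is the $R_-$ of one of the balls. So the balls are products.

Each finger separates its band from the arc of $C_{i+1}$ on the side of the inner edge, and leaves it attached to the arc on the other side. Hence the rest of $S$, which is $R_-(V')$, is a thickening of $G(\beta)$. Its inclusion into $V'$ induces the winding number on homology.

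If condition 3 holds, then $R_-(V')$, and so also $R_+(V')$, consists of $m$ annuli whose cores represent $\pm p\neq0$ in $H_1(V')$. Then $V'$ is taut, and it is a product exactly when $m=p=1$.

If condition 3 fails, there are two possibilities. Either $R_-(V')$ has a disc component, whose boundary gives a compression of $R_+(V')$. Or it has an annulus component whose core is null-homotopic in $V'$, and so it is compressible. In both cases $V'$ is not taut.

*Case 2: exactly one generator is missing.* Rotating the indices, we may assume it is $\sigma_n$. The same decomposition now leaves the part of $U$ between $D_n$ and $D_1$ attached to $V'$. This gives a ball, whose $R_-$ is a thickening of $G(\beta)\cup D_1$. So $S$ is maximal if and only if this thickening is a disc, and in that case $S$ is a fiber.

Suppose each generator occurs with one sign only. Then every arc into which $C_{i+1}$ is cut is joined to $C_i$ by exactly one rung. So $G(\beta)$ is $C_1$ with trees attached. Conditions 1 and 3 both hold, with $m=p=1$.

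Otherwise, let $i$ be the largest index occurring with both signs. Some arc of $C_{i+1}$ lies between a rung $\sigma_i$ and a following rung $\sigma_i^{-1}$, and is joined to $C_i$ by no rung. With the trees attached to it, it forms a tree component. Conditions 1 and 3 both fail.

*Case 3: several generators are missing.* Then $S$ is a split union of surfaces of Artin words, to which the argument of case 2 applies, and $G(\beta)$ is the disjoint union of their graphs. Since $\chi(L)$ is additive under split union, the equivalence follows. Here $m\ge2$ and $S$ is not a fiber. $\square$

**Proof of theorem 3.** Part (a) was shown above. Lemma 2 gives the equivalence of conditions 2 and 3, and formula (2). Lemma 3 gives the rest, because a maximal surface of a fibered link is its fiber. $\square$

**Remark 1.** The expression (2) is the torsion of the sutured solid torus $V'$ in the sense of [FJR], evaluated at $v^2$. For 3-braids, sutured decompositions were used in [S2] and [Ni] to decide fiberedness.

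## 3. Further applications

In this section $L=\hat\beta$, where $\beta$ is affine and $S(\beta)$ is maximal. Let $\nabla(z)=P(1,z)$ be the Conway polynomial.

**Corollary 2.** *The link $L$ is fibered if and only if the leading $z$-coefficient of $P(L)$ is a monomial. Moreover, $\max\deg\nabla(L)=1-\chi(L)$ if and only if $m=1$, and then $\nabla(L)$ has leading coefficient $\pm p$.*

**Proof.** Both statements are read off from (2). $\square$

**Corollary 3.** *We have $\min\deg_vP(L)\le1-\chi(L)$.*

**Proof.** Every link satisfies $\min\deg_vP\le\max\deg_zP$ by [LM, proposition 21]. $\square$

This inequality, proposed by Morton, was proved for 3-braids in [DM] and [S1].

If $\beta$ is not empty, then $mp\le n-1$, since at the time of a cut the graph has only $n-1$ points. For $n=3$ the leading coefficient is thus $1$, $1+v^2$ or $1-v^2$ up to a unit. This recovers the list in [S1, theorem 3].

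**Example.** For a positive word, the cycles of $G(\beta)$ correspond to the periodic orbits of a self-map of $\mathbb Z/n$. It is the composite over all letters of the maps in which $\sigma_i$ sends $i+1$ to $i$ and fixes the other points.

For $\sigma_1\sigma_2\cdots\sigma_n$ there is one periodic orbit, of length $n-1$. Hence $(\sigma_1\cdots\sigma_n)^k$ has $m=\gcd(k,n-1)$ and $p=(n-1)/m$. Doubling a letter does not change the map, and by suitable doublings we obtain knots.

If $n-1$ divides $k$, the leading coefficient is $(1-v^2)^{n-2}$ up to a unit. By the Morton–Franks–Williams inequality these knots have braid index at least $n-1$. Their Alexander polynomial does not detect the genus, so they are not homogeneous. For $n\ge5$ they are covered neither by [S1] nor by [Cr].

## 4. Links of braid index 4

Besides $\sigma_1,\dots,\sigma_4$, the group $B_4$ has two *diagonal* bands,
$$\tau=a_{13}=\sigma_2\sigma_1\sigma_2^{-1}=\sigma_1^{-1}\sigma_2\sigma_1,\qquad \tau'=a_{24}=\sigma_3\sigma_2\sigma_3^{-1}.$$
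Conjugation by $\delta$ interchanges them.

Write $h_k=\operatorname{tr}\rho_{(4-k,1^k)}(\beta)$ for $0\le k\le3$, and $h_*=\operatorname{tr}\rho_{(2,2)}(\beta)$. In (3), the weight of each $h_k$ has degree $-3$, and that of $h_*$ has degree $-5$.

From (5) we find
$$\psi(\tau):\ x\mapsto x+\bigl(x_2+x_3-t(x_1+x_2)\bigr)(e_1-e_3).$$
Together with (6), this shows that all six bands have Burau matrices over $\mathbb Z[t]$. By (7) and the quadratic relation, the bands and their inverses have degree at most $1$ in each hook representation. In $\rho_{(4-k,1^k)}$, the braid $\delta$ acts as $q^{3-2k}$ times an invertible integer matrix.

The representation $\rho_{(2,2)}$ is the representation $\rho_{(2,1)}$ of $B_3$, composed with the map $B_4\to B_3$ identifying $\sigma_3$ with $\sigma_1$. Explicitly,
$$\sigma_1,\sigma_3\mapsto A=\begin{pmatrix}q&1\\0&-q^{-1}\end{pmatrix},\qquad \sigma_2,\sigma_4\mapsto B=\begin{pmatrix}-q^{-1}&0\\1&q\end{pmatrix},\qquad \delta\mapsto J=\begin{pmatrix}0&-1\\-1&0\end{pmatrix}.$$
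Here $\tau\mapsto A^{-2}J$ and $\tau'\mapsto JA^{-2}$. So affine letters have degree $1$, diagonal letters have degree at most $2$, and $\delta^{\pm1}$ has degree $0$.

The topological input for theorem 4 is Ito's quantitative form of the braid foliation theory of Birman and Menasco [BM2].

**Lemma 4.** *Let $L$ be non-split of braid index 4, and put $N=4-\chi(L)$. Then $L$ is the closure of a braid $\delta^ju$, where $u$ is a band word of length $\ell$ with $r$ diagonal letters, and $\ell+r\le2N$.*

**Proof.** By [It, §2.4], there is a closed 4-braid representing $L$, and a maximal surface with a braid foliation, whose numbers of $aa$- and $ab$-tiles satisfy $2R_{aa}+R_{ab}\le2N$.

The braid is read from the tiles as in [It, §2.3]. In each page, move the four punctures along their $a$-arcs to near the axis. At an $aa$-tile, two punctures are exchanged along a chord, which gives a band letter. At an $ab$-tile, one puncture moves along a chord to a new place in the order. This gives $(\sigma_{i'}\sigma_{i'-1}\cdots\sigma_i)^{\pm1}$ or the identity. A $bb$-tile contributes nothing.

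The braids arising from $ab$-tiles are therefore, up to inversion,
$$1,\qquad\sigma_i,\qquad \sigma_2\sigma_1=\sigma_3^{-1}\delta,\qquad \sigma_3\sigma_2=\delta\sigma_1^{-1},\qquad\delta .$$
Move all powers of $\delta$ to the left. This takes affine letters to affine letters, and diagonal ones to diagonal ones. We obtain $\ell\le R_{aa}+R_{ab}$ and $r\le R_{aa}$. $\square$

**Proof of theorem 4.** If $L$ has braid index at most 3, then (1) holds. If $L$ is split, it is a split union of such links [BM1], and (1) holds again. In both cases $\chi(L)\le3$, so the bound follows.

Otherwise take $\beta=\delta^ju$ as in lemma 4. We must show that $\deg P\le2N-4$.

Suppose first that $j=r=0$. Then $\beta$ is affine, and theorem 3 applies. If $S(\beta)$ is maximal, then $\deg P=N-3$. If not, then $\deg P<\ell-3\le2N-3$. Both cases give the bound.

Now suppose $|j|+r\ge1$. The estimates above give
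$$\deg h_*\le\ell+r\le2N,\qquad \deg h_1\le\ell+j,\qquad\deg h_2\le\ell-j.$$
So at least one of $h_1,h_2$ has degree at most $\ell-|j|\le2N-1$.

Bennequin's inequality $|e|\le N$ [Be] shows that $h_0=q^e$ and $h_3=(-q)^{-e}$ have degree at most $N$. Setting $v=1$ in (3) gives
$$h_0-h_1+h_2-h_3=(q^3+q+q^{-1}+q^{-3})\,\nabla(L).$$
Since $\max\deg\nabla\le1-\chi(L)=N-3$, we get $\deg(h_1-h_2)\le N$. Thus all $h_k$ have degree at most $2N-1$, and (3) yields $\deg P\le2N-4$.

The powers of $z$ in $P$ are congruent to $1-\chi$ modulo $2$. This gives the form of the bound for an even number of components.

For the examples, note that positive band words give maximal surfaces by Bennequin's inequality, and that $\tau\tau'\mapsto A^{-4}$.

- For $\beta=(\tau\tau')^k$ with $k\ge2$, we have $\chi=4-2k$ and $h_*=q^{4k}+q^{-4k}$. The hooks contribute degree at most $2k-3$ to $P$. Hence $\deg P=4k-5=3-2\chi$.
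- For $\beta=\sigma_2(\tau\tau')^k$ with $k\ge3$ odd, the closure is a knot of genus $k-1$. Here $h_*=\operatorname{tr}(BA^{-4k})$ has degree $4k+1$, and the hooks contribute degree at most $2k-2$. Hence $\deg P=4k-4=4g$. $\square$

**Proof of theorem 5.** Let
$$w=\sigma_3^{-1}\,\sigma_2\,\tau\,\sigma_3\,\sigma_4\,\tau\,\sigma_1\,\sigma_4^{-1}\,\sigma_2\,\sigma_1 .$$
This is a pure braid of length $10$ and exponent sum $6$. We define $K_k$ as the closure of $\beta_k=\sigma_3^{-1}w^k\tau\sigma_1$, whose permutation is a 4-cycle. The idea is that a leading term of the Burau matrix of $w$ cancels, while that of its multivariable version does not.

*Step 1: the coloured Burau matrix.* Give strand number $c$ the variable $t_c=ty_c$. For $i\le3$, replace $t$ in (5) by the variable of the strand on the side of $V$. On the subspace $\sum x_i=0$ this gives the coloured Burau matrices of [Mo2], up to transposition. On pure braids it is the reduced Gassner representation.

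Formula (6) remains true with the variable of the moving strand. So $\sigma_4$ also obeys the coloured rule, up to a scalar monomial in the $y_c$.

Multiply the matrix of each negative letter by $t$. Then all letters of $w$ have matrices polynomial in $t$. At $t=0$ they act as follows, up to scalar monomials in the $y_c$:
$$\begin{aligned}
\sigma_i&:\ (x_i,x_{i+1})\mapsto(x_i+x_{i+1},0),\\
\sigma_i^{-1}&:\ x\mapsto x_{i+1}(e_i-e_{i+1}),\\
\tau&:\ x\mapsto(x_1+x_2+x_3,\ \eta x_2,\ -\eta x_2,\ x_4).
\end{aligned}$$
Here $\eta=y_{c'}/y_c$, where $c$ and $c'$ are the strands entering $\tau$ at positions $1$ and $3$. The last line follows by multiplying out $\sigma_2\sigma_1\sigma_2^{-1}$.

Put $\eta_1=y_2/y_1$ and $\theta=y_2y_3/y_1^2$. The table follows a vector $x$ through $w$, omitting the factor $x_4$ and the scalar monomials.

| after the letter | order of strands | vector |
|---|---|---|
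| $\sigma_3^{-1}$ | 1243 | $(0,0,1,-1)$ |
| $\sigma_2$ | 1423 | $(0,1,0,-1)$ |
| $\tau$ | 2413 | $(1,\eta_1,-\eta_1,-1)$ |
| $\sigma_3$ | 2431 | $(1,\eta_1,-1-\eta_1,0)$ |
| $\sigma_4$ | 1432 | $(0,\eta_1,-1-\eta_1,1)$ |
| $\tau$ | 3412 | $(-1,\theta,-\theta,1)$ |
| $\sigma_1$ | 4312 | $(\theta-1,0,-\theta,1)$ |
| $\sigma_4^{-1}$ | 2314 | $(\theta-1)(-1,0,0,1)$ |
| $\sigma_2\sigma_1$ | 1234 | $(\theta-1)(-1,0,0,1)$ |

Let $M$ be the coloured matrix of $w$. Up to a monomial, we have found
$$(t^2M)\big|_{t=0}:\ x\mapsto(\theta-1)\,x_4\,(e_4-e_1).\tag{9}$$

The pole of a negative letter has rank one, so $t^2\Lambda^2M$ is polynomial in $t$ as well. At $t=0$ the final subword $\sigma_2\sigma_1$ has rank one on the subspace $\sum x_i=0$. Therefore
$$(t^2\Lambda^2M)\big|_{t=0}=0.\tag{10}$$

*Step 2: the genus.* Consider
$$D=\det(1-M^k)=1-\operatorname{tr}M^k+\operatorname{tr}\Lambda^2M^k-\det M^k .$$
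The determinant $\det M$ is $\pm t^6$ times a monomial in the $y_c$. By (9) and (10), the lowest power of $t$ in $D$ is $t^{-2k}$, with coefficient a unit times $(\theta-1)^k$.

The Gassner representation is unitary [Ab]. So inverting all variables turns $D$ into $\det(1-M^{-k})=-D/\det M^k$. Hence the highest power of $t$ in $D$ is $t^{8k}$.

By [Mo2], the multivariable Alexander polynomial of the closure of $w^k$ is $D/(1-t^4y_1y_2y_3y_4)$. Its span in $t$ is $10k-4$. By McMullen's inequality [Mc], this span is at most $-\chi$ of the link. Since $\chi(S(w^k))=4-10k$, the surface $S(w^k)$ is maximal.

We have $\sigma_2\sigma_1\tau\sigma_1=\sigma_2^2\sigma_1^2$. So $\beta_k$ is represented by the word obtained from $w^k$ by doubling its first letter and its last two letters. Doubling a letter plumbs a Hopf band, which preserves maximality [Ga3]. Therefore $2g(K_k)=(10k+3)-3=10k$.

*Step 3: the polynomial.* Set all $y_c=1$, so that $\theta=1$. By (9) and (10), the entries of $\psi(w)$ and $\Lambda^2\psi(w)$ lie in $t^{-1}\mathbb Z[t]$. By (7), $w$ has degree at most $8$ in every hook representation. So all four hook traces of $\beta_k$ have degree at most $8k+3$.

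Under $B_4\to B_3$, every letter of $\beta_k$ becomes an affine letter, and the subword $\sigma_4^{-1}\sigma_2$ of each copy of $w$ cancels. Lemma 1 for $n=3$ gives $\deg h_*\le8k+3$. Now (3) yields $\max\deg_zP(K_k)\le8k$. $\square$

## 5. Problems

For knots, the bound and the examples in theorem 4 differ by $2$.

**Question 1.** Does every 4-braid knot satisfy $\max\deg_zP\le4g$?

Theorem 5 rules out the lower bound $2g$, but we have no lower bound to replace it.

**Question 2.** Is there a constant $c>0$ such that $\max\deg_zP\ge2cg$ for all 4-braid knots?

Necessarily $c\le\frac45$. A positive answer would show that $P$ detects the unknot among closed 4-braids. A related result is the recent proof that the Burau representation of $B_4$ is faithful [BBB].

The best slope in an upper bound for $\max\deg_zP$ in terms of $-\chi$ is $1$ for 3-braids and $2$ for 4-braids.

**Question 3.** What is the best slope for $n$-braids with $n\ge5$?

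Finally, our proof of theorem 3(a) does not produce link diagrams. It therefore leaves open the question in [S1] whether genus and canonical genus agree for 3-braid knots.

## References

[Ab] M. N. Abdulrahim, *A faithfulness criterion for the Gassner representation of the pure braid group*, Proc. Amer. Math. Soc. 125 (1997).

[Be] D. Bennequin, *Entrelacements et équations de Pfaff*, Astérisque 107–108 (1983).

[BBB] V. Bharathram, J. S. Birman and T. E. Brendle, *The Burau representation of the braid group is faithful for n = 4*, arXiv:2607.05283.

[BKL] J. S. Birman, K. H. Ko and S. J. Lee, *A new approach to the word and conjugacy problems in the braid groups*, Adv. Math. 139 (1998).

[BM1] J. S. Birman and W. W. Menasco, *Studying links via closed braids IV*, Invent. Math. 102 (1990).

[BM2] J. S. Birman and W. W. Menasco, *Studying links via closed braids VI*, Pacific J. Math. 156 (1992).

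[Cr] P. R. Cromwell, *Homogeneous links*, J. London Math. Soc. 39 (1989).

[DM] O. T. Dasbach and B. S. Mangum, *On McMullen's and other inequalities for the Thurston norm of link complements*, arXiv:math/9911172.

[Em] D. Emmes, *An expression for the Homflypt polynomial and some applications*, arXiv:1009.5056.

[FJR] S. Friedl, A. Juhász and J. Rasmussen, *The decategorification of sutured Floer homology*, J. Topol. 4 (2011).

[Ga1] D. Gabai, *Foliations and the topology of 3-manifolds*, J. Differential Geom. 18 (1983).

[Ga2] D. Gabai, *Detecting fibred links in $S^3$*, Comment. Math. Helv. 61 (1986).

[Ga3] D. Gabai, *The Murasugi sum is a natural geometric operation*, Contemp. Math. 20 (1983).

[HS] M. Hirasawa and A. Stoimenow, *Examples of knots without minimal string Bennequin surfaces*, Asian J. Math. 7 (2003).

[It] T. Ito, *A quantitative Birman–Menasco finiteness theorem and its application to crossing number*, arXiv:2010.12150.

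[Jo] V. F. R. Jones, *Hecke algebra representations of braid groups and link polynomials*, Ann. of Math. 126 (1987).

[LM] W. B. R. Lickorish and K. C. Millett, *A polynomial invariant of oriented links*, Topology 26 (1987).

[Lu] G. Lusztig, *Affine Hecke algebras and their graded version*, J. Amer. Math. Soc. 2 (1989).

[Mc] C. T. McMullen, *The Alexander polynomial of a 3-manifold and the Thurston norm on cohomology*, Ann. Sci. École Norm. Sup. 35 (2002).

[Mo1] H. R. Morton, *Seifert circles and knot polynomials*, Math. Proc. Cambridge Philos. Soc. 99 (1986).

[Mo2] H. R. Morton, *The multivariable Alexander polynomial for a closed braid*, arXiv:math/9803138.

[Ni] Y. Ni, *Closed 3-braids are nearly fibred*, arXiv:math/0510243.

[Ru] L. Rudolph, *Braided surfaces and Seifert ribbons for closed braids*, Comment. Math. Helv. 58 (1983).

[S1] A. Stoimenow, *The skein polynomial of closed 3-braids*, arXiv:math/0103041.

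[S2] A. Stoimenow, *Properties of closed 3-braids*, arXiv:math/0606435.

[S3] A. Stoimenow, *On the crossing number of positive knots and braids and braid index criteria of Jones and Morton–Williams–Franks*, Trans. Amer. Math. Soc. 354 (2002).

[Xu] P. Xu, *The genus of closed 3-braids*, J. Knot Theory Ramifications 1 (1992).
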